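\documentclass[12pt]{article}
\usepackage{mathptmx}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\varGamma}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Bpar}{\mathrm{BMO}^{-1}_{\mathrm{par}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Aronson's estimate for divergence-free drift vector fields:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the operator $\partial_t-\nabla\cdot(a\nabla)-u\cdot\nabla$, with $a$ symmetric and uniformly elliptic and $\nabla\cdot u=0$. Qian and Xi proved that its fundamental solution satisfies Aronson's two-sided Gaussian estimate if $u\in L^\infty_t(\BMO^{-1}_x)$. We prove the estimate for every $u$ in the larger space-time space $\Bpar$, without smallness, and with the optimal power of the norm in the exponent of the upper bound. We also prove a converse: for time-independent $u$, Aronson's estimate holds \emph{if and only if} $u\in\BMO^{-1}$. For time-dependent $u$, membership of $\Bpar$ is equivalent to Aronson's estimate together with a bound on half a time derivative. Aronson's estimate alone is equivalent to a first moment bound and does not depend on $a$, but no seminorm of $u$ characterizes it. Finally, we obtain existence and uniqueness of the fundamental solution for measurable $a$ and distributional $u\in\Bpar$.
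\end{abstract}

\section{Introduction}

A quantity which diffuses while being carried by an incompressible fluid is governed, up to the sign of $u$, by the operator
\begin{equation}\label{eq:intro}
\partial_t-\nu\Delta-u\cdot\nabla,\qquad \nabla\cdot u=0 .
\end{equation}
The same operator acts on the velocity and on the vorticity in the Navier--Stokes equations. Little regularity of $u$ is available there, so it is natural to ask for which vector fields the fundamental solution of \eqref{eq:intro} still lies between two Gaussian kernels.

The usual approach is to write $u^j=\sum_i\partial_ib^{ij}$ with a skew-symmetric matrix $b$, which turns \eqref{eq:intro} into $\partial_t-\nabla\cdot((\nu I+b)\nabla)$. Z.~Qian and G.~Xi \cite{QX} obtained both Gaussian bounds when $b(\cdot,t)$ is bounded in BMO, uniformly in $t$. This leaves two questions. Does $u$ have to be controlled at each instant, or is control of its space-time averages enough? And is BMO required by the Gaussian bounds themselves, or only by the method of proof?

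We answer both. The main observation is that the validity of the Gaussian bounds is a property of $u$ alone: if they hold for one diffusion matrix, then they hold for all. We are therefore free to take $\nu$ very large. A vector field in the space-time version of $\BMO^{-1}$ is then a small perturbation. In the other direction, we use the stopping-time argument from the solution of the Kato square root problem to recover the BMO condition from the Gaussian upper bound.

Section 2 contains the statements and compares them with earlier work. Section 3 collects the facts we need about the space $\Bpar$. The Gaussian bounds are proved in Section 4 and the converse results in Section 5. Section 6 deals with weak solutions when the coefficients are singular.

\section{Aronson's estimate and its converse}

Throughout, $n\ge2$ and $\nabla$ acts on the space variables. On $\R^n\times\R$ we consider
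\begin{equation}\label{eq:H}
H=\partial_t-\nabla\cdot(a\nabla)-u\cdot\nabla,\qquad a=a^T,\quad \lambda I\le a\le\lambda^{-1}I,\quad\nabla\cdot u=0 .
\end{equation}
We call a coefficient \emph{regular} if it is smooth and is bounded together with each of its derivatives. None of our estimates depends on these qualitative bounds. For regular $a$ and $u$, let $\G(x,t;\xi,\tau)$, $t>\tau$, be the fundamental solution of $H$, and put $\G_{\tau,t}f(x)=\int\G(x,t;\xi,\tau)f(\xi)\,d\xi$. The following facts are classical.

1) $\G$ is smooth and positive, it is a probability density in $x$ and in $\xi$, and $\G_{s,t}\G_{\tau,s}=\G_{\tau,t}$. On bounded time intervals, $\G$ and its derivatives have Gaussian decay, with constants depending on the regularity of the coefficients \cite{Fr}.

2) $\G(\xi,-\tau;x,-t)$ is the fundamental solution for $a(x,-t)$ and $-u(x,-t)$. We refer to this as time reversal.

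3) Whatever the size of $u$, one has the energy inequality and Nash's bound \cite{Na,SSSZ}:
\begin{gather}
\|\G_{\tau,t}f\|_2^2+2\lambda\int_\tau^t\|\nabla\G_{\tau,s}f\|_2^2\,ds\le\|f\|_2^2,\label{eq:energy}\\
\G(x,t;\xi,\tau)\le C(n,\lambda)(t-\tau)^{-n/2}.\label{eq:nash}
\end{gather}

By \emph{Aronson's estimate} we mean that, for all $x,\xi$ and all $t>\tau$,
\begin{equation}\label{eq:A}
\frac{1}{M(t-\tau)^{n/2}}\exp\Big[-\frac{M|x-\xi|^2}{t-\tau}\Big]\le\G(x,t;\xi,\tau)\le\frac{M}{(t-\tau)^{n/2}}\exp\Big[-\frac{|x-\xi|^2}{M(t-\tau)}\Big].
\end{equation}

We next define the class of drifts. For $z=(x,t)$ put $|z|=|x|+|t|^{1/2}$. For the dual variables put $\rho(\eta,\omega)=(|\eta|^4+\omega^2)^{1/4}$, which is subadditive. A \emph{cube} of size $\ell(Q)=\ell$ is a set $Q=\Omega\times J$, where $\Omega\subset\R^n$ is an axis-parallel cube of side $\ell$ and $J$ is an interval of length $\ell^2$. Write $\psi_{[k]}(x,t)=2^{k(n+2)}\psi(2^kx,4^kt)$. Fix a real even Schwartz function $\Phi$ on $\R^{n+1}$ with $\hat\Phi=1$ on $\{\rho\le1\}$ and $\hat\Phi=0$ on $\{\rho\ge2\}$, and let $S_kf=\Phi_{[k]}*f$. A vector-valued tempered distribution $u$ belongs to $\Bpar$ if
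\begin{equation}\label{eq:norm}
\|u\|_*^2=\sup_{k\in\mathbb Z}\ \sup_{\ell(Q)=2^{-k}}\fint_Q\sum_{j\ge k}4^{-j}|S_ju|^2\,dx\,dt<\infty .
\end{equation}
This norm is invariant under translations and under $u\mapsto2u(2x,4t)$. If $u$ does not depend on $t$, then \eqref{eq:norm} is the standard Carleson measure description of $\BMO^{-1}=\dot F^{-1}_{\infty,2}$, so that $\|u\|_*\approx\|u\|_{\BMO^{-1}}$ \cite{FJ,KT}.

Our first result is the following.

\begin{theorem}\label{th:main}
Let $a,u$ be regular and $\|u\|_*\le K$. Then \eqref{eq:A} holds with $M=M(n,\lambda,K)$. Moreover,
\begin{equation}\label{eq:sharp}
\G(x,t;\xi,\tau)\le\frac{C}{(t-\tau)^{n/2}}\exp\Big[-\frac{|x-\xi|^2}{C(1+K^4)(t-\tau)}\Big],\qquad C=C(n,\lambda),
\end{equation}
and the power $4$ cannot be replaced by a smaller one.
\end{theorem}

The regularity assumption is removed in Theorem \ref{th:weak}. Theorem \ref{th:main} rests on a criterion which applies to every divergence-free drift. Set
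\[
N(a,u)=\sup_{x,\ t>\tau}\frac1{\sqrt{t-\tau}}\int_{\R^n}|x-\xi|\,\G(x,t;\xi,\tau)\,d\xi .
\]

\begin{theorem}\label{th:stable}
Let $a,u$ be regular. Suppose that $N(a_0,u)\le N$ for some regular symmetric matrix $a_0$ with $\kappa^{-1}a\le a_0\le\kappa a$. Then the fundamental solution for $(a,u)$ satisfies
\begin{equation}\label{eq:stable}
\G(x,t;\xi,\tau)\le\frac{C}{(t-\tau)^{n/2}}\exp\Big[-\frac{|x-\xi|^2}{C\kappa N^2(t-\tau)}\Big],\qquad C=C(n,\lambda),
\end{equation}
and it satisfies \eqref{eq:A} with $M=M(n,\lambda,\kappa N^2)$.
\end{theorem}

Thus four properties are equivalent, with control of the constants: the estimate \eqref{eq:A}, its upper half, $N(a,u)<\infty$, and $N(I,u)<\infty$.

For steady drifts the hypothesis of Theorem \ref{th:main} is also necessary.

\begin{theorem}\label{th:steady}
Let $a,u$ be regular, with $u$ independent of $t$. If the upper bound in \eqref{eq:A} holds, then $\|u\|_{\BMO^{-1}}\le C(n,\lambda,M)$.
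\end{theorem}

Here $a$ may depend on $t$. To state the converse for time-dependent drifts, let $D_t^{1/2}$ be the Fourier multiplier $|\omega|^{1/2}$, and let $\cR_r=(1+r^2H)^{-1}$ on $L^2(\R^{n+1})$. Explicitly,
\begin{equation}\label{eq:res}
\cR_rf(\cdot,t)=\int_0^\infty e^{-s}\,\G_{t-r^2s,\,t}\,f(\cdot,t-r^2s)\,ds .
\end{equation}
Consider the estimate
\begin{equation}\label{eq:half}
\|D_t^{1/2}\cR_rf\|_2+\|D_t^{1/2}\cR_r^*f\|_2\le L\big(\|D_t^{1/2}f\|_2+r^{-1}\|f\|_2\big),\qquad r>0,\ f\in C_0^\infty .
\end{equation}

\begin{theorem}\label{th:converse}
Let $a,u$ be regular. If $\|u\|_*\le K$, then \eqref{eq:A} and \eqref{eq:half} hold with constants depending only on $n,\lambda,K$. Conversely, if \eqref{eq:half} and the upper bound in \eqref{eq:A} hold, then $\|u\|_*\le C(n,\lambda,M,L)$.
\end{theorem}

Condition \eqref{eq:half} cannot be dropped, even if $\Bpar$ is replaced by another space.

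\begin{proposition}\label{pr:no}
Let $a=I$. Call a family of regular divergence-free drifts \emph{Gaussian} if \eqref{eq:A} holds for all its members with the same $M$. There is a Gaussian family which is unbounded in the space of distributions. There are also three Gaussian families whose sum is not Gaussian. In particular, the Gaussian families are not the bounded sets of any seminorm.
\end{proposition}

For $u=0$, the estimate \eqref{eq:A} is due to D.~G.~Aronson \cite{Ar}. E.~B.~Fabes and D.~W.~Stroock \cite{FS} derived it from the ideas of J.~Nash \cite{Na} and E.~B.~Davies \cite{Da}. H.~Osada \cite{Os} allowed $u=\nabla\cdot b$ with $b$ bounded and skew-symmetric. For $u\in L^\infty_t(\BMO_x^{-1})$, H\"older continuity was proved by S.~Friedlander and V.~Vicol \cite{FV}, the Harnack inequality by G.~Seregin, L.~Silvestre, V.~\v Sver\'ak and A.~Zlato\v s \cite{SSSZ}, and \eqref{eq:A} by Qian and Xi \cite{QX}. Conditions on $|u|$ were studied by Yu.~A.~Sem\"enov \cite{Se}, and by A.~I.~Nazarov and N.~N.~Ural'tseva \cite{NU}, who proved the Harnack inequality in critical Morrey classes built on $L^l_tL^q_x$ with $2/l+n/q<2$.

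The strongest earlier results that we know are those of D.~Kinzebulatov and Yu.~A.~Sem\"enov \cite{KS}, who also allow a nonzero divergence. For $n\ge3$ they prove the upper bound when, for almost every $t$,
\begin{equation}\label{eq:KS}
|\langle u(\cdot,t),\psi^2\rangle|\le K\|\nabla\psi\|_2\|\psi\|_2+g(t)\|\psi\|_2^2,\qquad\text{where }\int_s^tg\le K\sqrt{t-s}.
\end{equation}
Their lower bound covers a smaller class. There $u$ is the sum of a field in $L^\infty_t(\BMO^{-1}_x)$ and a field whose absolute value satisfies \eqref{eq:KS} with $g\in L^2$. More recently, J.~Feng and G.~Zhao \cite{FZ} obtained a first moment bound and a sharp short-time lower bound under a sector condition imposed at almost every time.

We show in Remark \ref{rm:ex} that $\Bpar$ contains $L^\infty_t(\BMO^{-1}_x)$, the whole class \eqref{eq:KS}, and the critical space-time Morrey class with exponent one. For divergence-free fields satisfying \eqref{eq:KS}, we therefore obtain the lower bound, and also the uniqueness of the fundamental solution, a question raised in \cite{KS}. Unlike these conditions, \eqref{eq:norm} also takes account of cancellations in time.

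As for necessity, V.~G.~Maz'ya and I.~E.~Verbitsky \cite{MV} showed that a steady divergence-free field lies in $\BMO^{-1}$ exactly when the form $\int g\,u\cdot\nabla f$ is bounded on $\dot H^1$. A counterexample to the Liouville theorem just outside this class is given in \cite{SSSZ}. We know of no earlier result which deduces the BMO condition from Gaussian bounds.

The argument of \cite[Section 5]{FS} uses only \eqref{eq:A} and the maximum principle. Consequently, under the hypotheses of Theorem \ref{th:main} or Theorem \ref{th:stable}, solutions of $Hv=0$ satisfy interior H\"older estimates, and nonnegative solutions satisfy the scale-invariant Harnack inequality. The constants depend only on $n$ and $M$.

\section{Some facts about the space $\Bpar$}

Let $\cD_k$ be the standard dyadic partition of $\R^{n+1}$ into cubes of size $2^{-k}$. Sums over $Q\subset Q_0$ run over dyadic cubes. We write $3Q$ for the concentric cube of size $3\ell(Q)$, and $\cM$ for the uncentred maximal operator over cubes. For a sequence of functions $\gamma=(\gamma_j)_{j\in\mathbb Z}$ put
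\[
[\gamma]^2=\sup_k\sup_{\ell(Q)=2^{-k}}\fint_Q\sum_{j\ge k}|\gamma_j|^2,
\]
so that $\|u\|_*=[(2^{-j}S_ju)]$. Restricting the supremum to dyadic cubes changes it by a bounded factor.

\begin{lemma}\label{le:carl}
Let $\psi$ be a Schwartz function, and let $c_Q=\sup_Q|\psi_{[j]}*\gamma_j|^2$ for $Q\in\cD_j$. Then $\sum_{Q\subset Q_0}c_Q|Q|\le C_\psi[\gamma]^2|Q_0|$ for every dyadic $Q_0$. In particular $[(\psi_{[j]}*\gamma_j)]\le C_\psi[\gamma]$.
\end{lemma}

\begin{proof}
Let $w(z)=(1+|z|)^{-n-3}$. By the Cauchy--Schwarz inequality, $c_Q\le C\,w_{[j]}*|\gamma_j|^2$ at every point of $Q$. If $Q_0\in\cD_k$, the sum is therefore at most
\[
C\sum_{j\ge k}\int|\gamma_j|^2\;w_{[j]}*1_{Q_0}\le C\int\sum_{j\ge k}|\gamma_j(z)|^2\,\big(1+2^k\operatorname{dist}(z,Q_0)\big)^{-n-3}dz .
\]
Splitting the last integral over the cubes of $\cD_k$ gives the claim.
\end{proof}

Since $S_j=S_jS_{j+1}$, the lemma gives $\|S_ju\|_\infty\le C2^j\|u\|_*$. Now fix an even function $0\le\varphi\in C_0^\infty(\{|z|<1/10\})$ with integral one. Then $\hat\varphi>0$ on $\{\rho\le2\}$, so $\Phi=\psi*\varphi$ for a Schwartz function $\psi$. Hence
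\begin{equation}\label{eq:compact}
\|u\|_*\le C\,[(2^{-j}\varphi_{[j]}*u)] .
\end{equation}

\begin{proposition}\label{pr:local}
Let $u$ be a tempered distribution. Suppose that inside each cube $Q$ one can write $u=\nabla\cdot F_Q$, where $F_Q$ is a matrix field with $\fint_Q|F_Q|\le K$. Then $\|u\|_*\le C(n)K$.
\end{proposition}

\begin{proof}
For $Q\in\cD_j$ put $c_Q=\fint_Q|2^{-j}\varphi_{[j]}*u|^2$. Fix $Q_0\in\cD_k$ and extend $F=F_{3Q_0}$ by zero. For $j\ge k$ we have $2^{-j}\varphi_{[j]}*u=(\nabla\varphi)_{[j]}*F$ on $Q_0$. Thus, for $z\in Q_0$,
\[
\sum_{z\in Q\subset Q_0}c_Q\le C\sum_j\fint_{|z'-z|<(n+1)2^{-j}}|(\nabla\varphi)_{[j]}*F(z')|^2\,dz' .
\]
The square root of the right-hand side is a Lusin area function of $F$. It is of weak type $(1,1)$ by vector-valued Calder\'on--Zygmund theory \cite[Chapter I]{St}. So, for some $A=A(n)$, the left-hand side exceeds $AK^2$ on at most half of $Q_0$.

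Select the maximal dyadic cubes $Q'\subset Q_0$ with $\sum_{Q'\subset Q\subset Q_0}c_Q>AK^2$. Their total measure is at most $|Q_0|/2$. The cubes contained in no $Q'$ contribute at most $AK^2|Q_0|$ to $\sum c_Q|Q|$. Repeating the construction inside each $Q'$, and so on, gives $\sum_{Q\subset Q_0}c_Q|Q|\le2AK^2|Q_0|$. Now apply \eqref{eq:compact}.
\end{proof}

\begin{remark}\label{rm:ex}
Each of the following conditions implies $\|u\|_*\le C(n)K$. Below, $Q=\Omega\times J$ is an arbitrary cube, of size $\ell$.

1) $u=\nabla\cdot b$ and $\fint_Q|b-b_\Omega(t)|\le K$, where $b_\Omega(t)=\fint_\Omega b(\cdot,t)$. Take $F_Q=b-b_\Omega(t)$. This is the hypothesis of \cite{QX} with the supremum in time replaced by an average.

2) $\ell\fint_Q|u|\le K$. Integrate $u$ in $x_1$ to obtain $F_Q$.

3) $u$ satisfies \eqref{eq:KS}. Let $\chi$ be a standard cut-off function equal to one on $\Omega$, and let $\phi\in C_0^\infty(\Omega)$ with $\|\nabla\phi\|_2=1$. Applying \eqref{eq:KS} to $\psi=\ell^{1-n/2}\chi\pm\phi$ and subtracting, we get $|\langle u(\cdot,t),\phi\rangle|\le C\ell^{n/2}(K+\ell g(t))$. By the Riesz representation theorem, $u(\cdot,t)=\nabla\cdot F$ in $\Omega$ with $\fint_\Omega|F|\le C(K+\ell g(t))$. It remains to average over $J$.

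4) $u=\omega^{1/2}\cos(\omega t)V(x)$ with $\|V\|_\infty\le K$ and any $\omega>0$. Indeed $|S_ju|\le CK\omega^{1/2}$, and $S_ju=0$ when $2^{j+1}<\omega^{1/2}$.
\end{remark}

The next lemma says that every element of $\Bpar$ is small relative to a large viscosity.

\begin{lemma}\label{le:slow}
Let $\nu=4^m$ with an integer $m\ge0$, and let $u^\nu(x,t)=\nu^{-1}u(x,t/\nu)$. Then $\|u^\nu\|_*\le C(n)\nu^{-1/2}\|u\|_*$.
\end{lemma}

\begin{proof}
Put $\gamma_j(x,t)=2^{-j-m-1}(S_{j+m+1}u)(x,t/\nu)$. The map $(x,t)\mapsto(x,t/\nu)$ takes a cube of size $2^{-k}$ onto a disjoint union of cubes of size $2^{-k-m}$. Hence $[\gamma]\le\|u\|_*$. Since $\rho(\eta,\nu\omega)\le2^m\rho(\eta,\omega)$, the Fourier supports show that $2^{-j}S_ju^\nu=2^{1-m}S_j\gamma_j$. Lemma \ref{le:carl} completes the proof.
\end{proof}

Put $\Delta_0=S_0$ and $\Delta_k=S_k-S_{k-1}$ for $k\ge1$. For $1<p<\infty$, let $W_p$ be the parabolic Sobolev space with norm $\|(\sum_{k\ge0}4^k|\Delta_kf|^2)^{1/2}\|_p$, and let $p'=p/(p-1)$. We use the following standard consequences of the anisotropic Littlewood--Paley and multiplier theorems \cite[Chapter 5]{Tr}. Schwartz functions are dense in $W_p$, and $\|f\|_p+\|\nabla f\|_p\le C\|f\|_{W_p}$. The operator $1+\partial_t-\Delta$ is an isomorphism from $W_p$ onto $W_{p'}^*$. If $p>n+2$, then $W_p$ embeds into $L^\infty$. On $W_2$ we use the equivalent norm given by
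\[
\|f\|_{W_2}^2=\|f\|_2^2+\|f\|_E^2,\qquad\|f\|_E^2=\|\nabla f\|_2^2+\|D_t^{1/2}f\|_2^2 .
\]

The following space-time form of the compensated compactness inequality of \cite{CLMS} is proved by a paraproduct decomposition.

\begin{proposition}\label{pr:cc}
Let $u\in\Bpar$ be divergence-free and $1<p<\infty$. For Schwartz functions $f,g$,
\[
|\langle u\cdot\nabla f,g\rangle|\le C(n,p)\,\|u\|_*\|f\|_{W_p}\|g\|_{W_{p'}} .
\]
\end{proposition}

\begin{proof}
Telescoping the sequence $S_kg\,\nabla S_kf$ gives
\[
g\nabla f=\sum_{k\ge0}\Delta_kg\,\nabla S_kf+\sum_{k\ge1}S_{k-1}g\,\nabla\Delta_kf .
\]
The terms of index $k$ have spectrum in $\{\rho\le2^{k+2}\}$. Using $\nabla\cdot u=0$ in the second sum, we obtain
\[
\langle u\cdot\nabla f,g\rangle=\sum_{k\ge0}\int(S_{k+2}u\cdot S_k\nabla f)\,\Delta_kg-\sum_{k\ge1}\int(S_{k+2}u\cdot S_{k-1}\nabla g)\,\Delta_kf .
\]
The two sums have the same form, so we treat only the first, for every $p$. We may assume $\|u\|_*=1$.

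For $Q\in\cD_k$ put $c_Q=4^{-k}\sup_Q|S_{k+2}u|^2$. Lemma \ref{le:carl}, with $\psi=\Phi_{[2]}$ and $\gamma_k=2^{-k}S_{k+3}u$, shows that $\sum_{Q\subset Q_0}c_Q|Q|\le C|Q_0|$. By Carleson's lemma,
\begin{equation}\label{eq:emb}
\sum_Qc_Q|Q|\inf_QF\le C\int F\qquad\text{for all }F\ge0 .
\end{equation}
Let $G=\cM(\nabla f)$ and $\Sigma_s=\sum_Qc_Q(\inf_QG)^s1_Q$. On $Q\in\cD_k$ we have $|S_k\nabla f|\le C\inf_QG$. Hence the first sum is bounded by $C\|\Sigma_2^{1/2}\|_p\|g\|_{W_{p'}}$, and it suffices to prove $\|\Sigma_2^{1/2}\|_p\le C\|G\|_p$.

If $p\le2$, then $\Sigma_2\le G^{2-p}\Sigma_p$. H\"older's inequality and \eqref{eq:emb} give
\[
\int\Sigma_2^{p/2}\le\Big(\int G^p\Big)^{1-p/2}\Big(\int\Sigma_p\Big)^{p/2}\le C\int G^p .
\]
If $p>2$, then \eqref{eq:emb} gives $\int\Sigma_2w\le C\int G^2\cM w\le C\|G\|_p^2\|w\|_{(p/2)'}$ for all $w\ge0$, and we conclude by duality.
\end{proof}

It follows that $H:W_2\to W_2^*$ is bounded for measurable $a$ and divergence-free $u\in\Bpar$, and that $\langle u\cdot\nabla f,f\rangle=0$ for real $f\in W_2$. To invert $H$ we combine Lemma \ref{le:slow} with S.~Kaplan's device of testing against the Hilbert transform in time \cite{Ka,AEN}.

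\begin{proposition}\label{pr:iso}
Let $a,u$ satisfy \eqref{eq:H}, with $a$ measurable and $\|u\|_*\le K$. For $1\le\mu\le4$, the operator $\mu+H:W_2\to W_2^*$ is invertible, and its inverse has norm at most $C(n,\lambda,K)$.
\end{proposition}

\begin{proof}
Choose $\nu=\nu(n,K)$ so that $u^\nu\cdot\nabla:W_2\to W_2^*$ has norm at most $1/2$. The substitution $t\mapsto t/\nu$ is an isomorphism of $W_2$. So it suffices to treat
\[
P=\mu\nu^{-1}+\partial_t-\nu^{-1}\nabla\cdot(a(x,t/\nu)\nabla)-u^\nu\cdot\nabla .
\]
Let $Pf=g$. Testing against $f$ gives $\|f\|_2^2+\|\nabla f\|_2^2\le C\|g\|_{W_2^*}\|f\|_{W_2}$. The Hilbert transform in $t$ is an isometry of $W_2$, and testing against the transform of $f$ gives
\[
\|D_t^{1/2}f\|_2^2\le C\big(\|f\|_2^2+\|\nabla f\|_2^2\big)+\tfrac12\|f\|_{W_2}^2+\|g\|_{W_2^*}\|f\|_{W_2}.
\]
Hence $\|f\|_{W_2}\le C\|Pf\|_{W_2^*}$. The same bound holds for the adjoint of $P$, so $P$ is invertible.
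\end{proof}

\section{Proof of the Gaussian bounds}

In this section all coefficients are regular. We prove the two halves of Theorem \ref{th:stable}, and then deduce Theorem \ref{th:main}.

\subsection{The upper bound}

Given $(x,t)$, let $(X_s)_{s\ge0}$ be the diffusion started at $x$ whose generator at time $s$ is $\nabla\cdot(a_0(\cdot,t-s)\nabla)+u(\cdot,t-s)\cdot\nabla$. The density of $X_s$ is $\G^0(x,t;\cdot,t-s)$, where $\G^0$ is the fundamental solution for $(a_0,u)$. Let $T_r$ be the exit time of $X$ from $B(x,r)$. We begin with a standard exit time argument.

\begin{lemma}\label{le:exit}
Suppose that either $N(a_0,u)\le N$, or
\begin{equation}\label{eq:exit}
\PP(T_r\le r^2/N^2)\le3/4\qquad\text{for all }r>0\text{ and all }(x,t).
\end{equation}
Then, with an absolute constant $C_0\ge1$,
\begin{equation}\label{eq:exp}
\E\,e^{\theta|X_s-x|}\le C_0\,e^{C_0N^2\theta^2s}\qquad\text{for all }\theta,s>0 .
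\end{equation}
In particular, \eqref{eq:exit} implies $N(a_0,u)\le CN$.
\end{lemma}

\begin{proof}
If $N(a_0,u)\le N$, then the strong Markov property gives
\[
\PP(T_r\le s)\le\PP\big(|X_s-x|\ge\tfrac r2\big)+\PP\big(T_r\le s,\ |X_s-X_{T_r}|\ge\tfrac r2\big)\le\frac{4N\sqrt s}{r}.
\]
Thus \eqref{eq:exit} holds with $6N$ in place of $N$, and we may assume \eqref{eq:exit}.

By continuity of the paths and the strong Markov property, $\PP(T_{jr}\le r^2/N^2)\le(3/4)^j$. So for $s\le r^2/N^2$,
\[
\E\,e^{|X_s-x|/(4r)}\le\sum_{j\ge0}e^{(j+1)/4}(3/4)^j=:C_1<\infty .
\]
Take $r=1/(4\theta)$. A general interval $[0,s]$ splits into at most $1+16N^2\theta^2s$ intervals of length at most $r^2/N^2$. The Markov property then bounds the left-hand side of \eqref{eq:exp} by $C_1^{1+16N^2\theta^2s}$. For the last assertion take $\theta=1/(N\sqrt s)$.
\end{proof}

Assume now the hypotheses of Theorem \ref{th:stable}, and put $\sigma=2C_0\kappa N^2$. Following Davies \cite{Da}, for $\alpha\in\R^n$ let $\G^\alpha_{\tau,t}$ be the operator with kernel $e^{-\alpha\cdot(x-\xi)}\G(x,t;\xi,\tau)$. A fixed exponential weight produces a term containing $u$ in the energy identity. We avoid this term by letting the weight evolve under the equation for $(a_0,u)$. Weights built from solutions are also central to the stability theorem of M.~T.~Barlow and R.~F.~Bass for symmetric random walks \cite{BB}.

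\begin{lemma}\label{le:weight}
For $1<p<\infty$, the operator $\G^\alpha_{\tau,t}$ and its adjoint both have norm at most
\[
C_0^{1/(pp')}\exp\big(\sigma pp'|\alpha|^2(t-\tau)\big)
\]
on $L^p(\R^n)$.
\end{lemma}

\begin{proof}
The bound is symmetric in $p$ and $p'$, so by duality it suffices to treat the adjoint. Let $0\le f\in C_0^\infty(\R^n)$, $f\not\equiv0$. Put $\eps=1/(2\kappa p')$ and $\beta=p\alpha/\eps$. For $\tau<s<t$ define
\[
w(y,s)=\int\G(x,t;y,s)f(x)\,dx,\qquad h(y,s)=\int\G^0(y,s;\xi,\tau)e^{\beta\cdot\xi}\,d\xi .
\]
These positive functions satisfy
\[
(\partial_s-u\cdot\nabla)w=-\nabla\cdot(a\nabla w),\qquad(\partial_s-u\cdot\nabla)h=\nabla\cdot(a_0\nabla h).
\]
Let $m=w^ph^\eps$, $Y=p\nabla\log w$ and $Z=\eps\nabla\log h$. Then $\nabla m=m(Y+Z)$ and
\[
(\partial_s-u\cdot\nabla)m=m\Big[\nabla\cdot(a_0Z-aY)-\frac1p\,aY\cdot Y+\frac1\eps\,a_0Z\cdot Z\Big].
\]
Since $\nabla\cdot u=0$, this can be rewritten as
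\[
\partial_sm=\nabla\cdot\big[m(u-aY+a_0Z)\big]+m\Big[\frac1{p'}\,aY\cdot Y+(a-a_0)Y\cdot Z+\Big(\frac1\eps-1\Big)a_0Z\cdot Z\Big].
\]
The last bracket is nonnegative, because $1/\eps-1\ge\kappa p'$ and
\[
|(a-a_0)Y\cdot Z|\le2\sqrt\kappa\,(aY\cdot Y)^{1/2}(a_0Z\cdot Z)^{1/2}\le\frac1{p'}\,aY\cdot Y+\kappa p'\,a_0Z\cdot Z .
\]
The flux contributes nothing at infinity, since $w$ and $\nabla w$ have Gaussian decay, while $h$, $1/h$ and $\nabla h$ grow at most exponentially. Therefore $\int m\,dy$ is nondecreasing in $s$. Comparing $s=\tau$ with $s=t$ and using \eqref{eq:exp}, we find
\[
\int w(y,\tau)^pe^{p\alpha\cdot y}dy\le\int f^p\,h(y,t)^\eps dy\le C_0^\eps\,e^{\eps C_0N^2|\beta|^2(t-\tau)}\int f^pe^{p\alpha\cdot y}dy .
\]
Take $p$-th roots, and note that $\eps/p\le1/(pp')$ and $\eps|\beta|^2/p=2\kappa pp'|\alpha|^2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:stable}]
Let $f\ge0$ and $p\ge2$. By the Cauchy--Schwarz inequality, $(\G^\alpha_{s,s+h}f)^2\le\G^{2\alpha}_{s,s+h}f\cdot\G_{s,s+h}f$. By Jensen's inequality and \eqref{eq:nash}, $\|\G_{s,s+h}f\|_\infty\le(Ch^{-n/2})^{1/p}\|f\|_p$. Lemma \ref{le:weight} and $p'\le2$ now give
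\[
\|\G^\alpha_{s,s+h}\|_{p\to2p}\le(Ch^{-n/2})^{1/(2p)}\,e^{4\sigma p|\alpha|^2h}.
\]
Put $T=t-\tau$. Apply this bound on consecutive time intervals, with $p=2^j$ and $h=3\cdot4^{-j}T$ for $j=1,2,\dots$. The lengths add up to $T$, and in the limit we obtain
\[
\|\G^\alpha_{\tau,t}\|_{2\to\infty}\le CT^{-n/4}e^{12\sigma|\alpha|^2T}.
\]
The same argument applies to the adjoint, so $\|\G^\alpha_{\tau,t}\|_{1\to2}$ obeys the same bound. Composing over the two halves of $[\tau,t]$ yields
\[
\G(x,t;\xi,\tau)\le CT^{-n/2}\exp\big[12\sigma|\alpha|^2T+\alpha\cdot(x-\xi)\big].
\]
It remains to take $\alpha=(\xi-x)/(24\sigma T)$.
\end{proof}

\subsection{The lower bound}

The next lemma completes the proof of Theorem \ref{th:stable}. As in Nash's argument \cite{Na}, we study the logarithm of the kernel. We integrate it against a solution of the adjoint equation instead of a Gaussian measure, so that $u$ drops out again.

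\begin{lemma}\label{le:lower}
If the upper bound in \eqref{eq:A} holds with constant $M$, then the lower bound holds with a constant depending only on $n,\lambda,M$.
\end{lemma}

\begin{proof}
We first show that $\G(x,3;\xi,0)\ge c$ for $x,\xi\in B(0,1)$. Choose $R=R(n,M)$ with the following property: for time differences at most $2$, the kernel, as a density in either space variable, gives mass at least $1/2$ to the ball of radius $R-1$ around the other. Let $B=B(0,R)$. For $1\le s\le2$ and small $\eps>0$ put
\[
v(y,s)=\G(y,s;\xi,0),\qquad g=\log(1+v/\eps).
\]
Then $0\le g\le\log(1+M/\eps)$ and $Hg=a\nabla g\cdot\nabla g$. Duhamel's formula gives
\[
g(\cdot,2)\ge\lambda\int_1^2\G_{s,2}|\nabla g(\cdot,s)|^2\,ds .
\]
Integrate this over $B(0,2R)$. By the choice of $R$,
\begin{equation}\label{eq:log}
\int_1^2\!\!\int_B|\nabla g|^2\,dy\,ds\le C\log(1+M/\eps).
\end{equation}

Since $\int_Bv(\cdot,s)\ge1/2$ and $v\le M$, the subset of $B$ where $v(\cdot,s)\ge c_1:=1/(4|B|)$ has measure at least $1/(4M)$. On this subset $g\ge\log(c_1/\eps)$. On $Z_s=\{y\in B:v(y,s)\le\eps\}$ we have $g\le\log2$. So, for $\eps<c_1/2$, the Poincar\'e inequality gives
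\[
\frac{|Z_s|}{4M}\log^2\frac{c_1}{2\eps}\le\int_B\!\int_B|g(y,s)-g(y',s)|^2\,dy\,dy'\le C\int_B|\nabla g(\cdot,s)|^2 .
\]
By \eqref{eq:log}, we can fix $\eps=\eps(n,\lambda,M)$ so that $\int_1^2|Z_s|\,ds\le|B|/4$. Thus $\G(y,s;\xi,0)>\eps$ on at least three quarters of $B\times[1,2]$. By time reversal the same holds for $\G(x,3;y,s)$. Hence
\[
\G(x,3;\xi,0)=\int_1^2\!\!\int_{\R^n}\G(x,3;y,s)\,\G(y,s;\xi,0)\,dy\,ds\ge\tfrac12\eps^2|B| .
\]

The hypothesis is invariant under translation and parabolic scaling. So, with $T=t-\tau$, we have $\G(x,t;\xi,\tau)\ge cT^{-n/2}$ whenever $|x-\xi|^2\le T$. In general, let $k$ be the least integer exceeding $4|x-\xi|^2/T$. Apply the Chapman--Kolmogorov equation with $k$ equal time steps. Restrict the intermediate points to balls of radius $\frac14\sqrt{T/k}$ with centres equally spaced on the segment from $\xi$ to $x$. This gives $\G\ge c_2^kT^{-n/2}$ with $c_2=c_2(n,\lambda,M)>0$, which is the required bound.
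\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\begin{lemma}\label{le:small}
There is $\delta=\delta(n)>0$ such that $\|u\|_*\le\delta$ implies $N(I,u)\le C(n)$.
\end{lemma}

\begin{proof}
Fix $g\in C_0^\infty(\R^{n+1})$ with $0\le g\le1$, equal to one on so large a set that $f_0=(1+\partial_t-\Delta)^{-1}g$ satisfies $f_0(0,0)\ge7/8$. Then fix $R$ so that $f_0(x,t)\le1/8$ whenever $|x|=R$.

Take $p=n+3$. By Proposition \ref{pr:cc}, the operator $P=(1+\partial_t-\Delta)^{-1}u\cdot\nabla$ has norm at most $C\delta$ on $W_p$. If $\delta$ is small, the series $f=\sum_{i\ge0}P^if_0$ therefore converges in $W_p$, and $\|f-f_0\|_\infty\le1/8$. The function $f$ solves $(1+\partial_t-\Delta-u\cdot\nabla)f=g$, so it is smooth. Apply It\^o's formula to the diffusion with $a_0=I$ started from $(0,0)$:
\[
\tfrac34\le f(0,0)=\E\int_0^{T_R}e^{-s}g(X_s,-s)\,ds+\E\big[e^{-T_R}f(X_{T_R},-T_R)\big]\le1-\E\,e^{-T_R}+\tfrac14 .
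\]
Thus $\E\,e^{-T_R}\le1/2$, and $\PP(T_R\le1/4)\le e^{1/4}/2<3/4$. By the invariance of $\|\cdot\|_*$, we get $\PP(T_{2^kR}\le4^{k-1})\le3/4$ for all $k\in\mathbb Z$ and all starting points. This gives \eqref{eq:exit} with $N=4R$, and Lemma \ref{le:exit} applies.
\end{proof}

Let $\|u\|_*\le K$. By Lemma \ref{le:slow}, there is $\nu=4^m$ with $1\le\nu\le C(n)(1+K^2)$ and $\|u^\nu\|_*\le\delta$. The substitution $t\mapsto t/\nu$ turns the equation for $(\nu I,u)$ into the equation for $(I,u^\nu)$. Hence
\[
N(\nu I,u)=\nu^{1/2}N(I,u^\nu)\le C\nu^{1/2}.
\]
Apply Theorem \ref{th:stable} with $a_0=\nu I$ and $\kappa=\nu/\lambda$. Since $\kappa N^2\le C(n,\lambda)(1+K^4)$, this proves \eqref{eq:sharp} and \eqref{eq:A}.

To see that the power $4$ is optimal, we use a vortex which travels with the mass it carries; compare the examples in \cite{AD}. Fix a divergence-free $V\in C_0^\infty(\R^n;\R^n)$ equal to $e_1$ on $B(0,1)$. Take $a=I$ and $u=U\,V(x+Ute_1)$, with $U\ge1$. For each $x$ we have $\int_\R|u(x,t)|\,dt\le C$. So every cube of size $\ell$ satisfies
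\[
\ell\fint_Q|u|\le C\min(U\ell,\ell^{-1})\le C\sqrt U,
\]
and $\|u\|_*\le C\sqrt U$ by Remark \ref{rm:ex}. In the coordinate $y=x+Ute_1$, the drift becomes $U(V-e_1)$, which vanishes on $B(0,1)$. Comparison with the Dirichlet heat kernel of this ball gives $\G(-Ue_1,1;0,0)\ge c(n)>0$. If \eqref{eq:sharp} held with $K^\beta$ in place of $K^4$ for some $\beta<4$, this value would tend to zero as $U\to\infty$. \qed

\section{Proof of the converse results}

\subsection{Necessity of the BMO condition}

The first half of Theorem \ref{th:converse} is now immediate. By \eqref{eq:energy} and the equation, $\cR_rf$ lies in $L^2_tH^1_x\cap H^1_tH^{-1}_x\subset W_2$. So Proposition \ref{pr:iso} and time reversal give \eqref{eq:half} for $1/2\le r\le1$, and dyadic scaling gives it for all $r$.

For the second half we adapt the stopping-time argument of \cite{HLM,AHLMT}; see \cite{Ny} for its parabolic form. That argument has been applied to skew-symmetric parts which are assumed to lie in BMO \cite{EH}. Our point is that, given the Gaussian upper bound, it can be run with no bound on the drift at all. Assume \eqref{eq:half} and the upper bound in \eqref{eq:A}. Constants may now depend on $n,\lambda,M,L$.

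By \eqref{eq:res}, $\cR_r$ is a contraction on $L^2$, and its kernel $\cR_r(z,z')$ is a probability density in $z'$. For $\zeta=(y,s)$ write $\delta_r\zeta=(ry,r^2s)$. The upper bound gives
\begin{equation}\label{eq:dom}
\cR_r|f|(z)\le\int m(\zeta)|f(z-\delta_r\zeta)|\,d\zeta,\qquad m(y,s)=Ms^{-n/2}e^{-s-|y|^2/(Ms)}1_{s>0},
\end{equation}
and all moments of $m$ are finite. Testing the equation for $\cR_rf$ against $\cR_rf$ gives $\|\nabla\cR_rf\|_2\le\lambda^{-1/2}r^{-1}\|f\|_2$. Define
\[
\Theta_r=r^{-1}(1-\cR_r)=rH\cR_r,\qquad d_r(z)=\frac1r\int\cR_r(z,z')(x-x')\,dz' .
\]
Let $A_k$ be the operator of averaging over the cubes of $\cD_k$, and define $k(r)$ by $2^{-k(r)-1}<r\le2^{-k(r)}$.

\begin{lemma}\label{le:principal}
For $f\in W_2$,
\[
\int_0^\infty\|\Theta_rf-d_r\cdot A_{k(r)}\nabla f\|_2^2\,\frac{dr}r\le C\|f\|_E^2 .
\]
\end{lemma}

\begin{proof}
Write $k=k(r)$. By \eqref{eq:dom}, we have $|d_r|\le C$ and
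\[
|\Theta_rf-d_r\cdot S_k\nabla f|(z)\le\frac1r\int m(\zeta)\,\big|f(z)-f(z-\delta_r\zeta)-ry\cdot S_k\nabla f(z)\big|\,d\zeta .
\]
For fixed $\zeta$, the expression inside the absolute value is a Fourier multiplier applied to $f$. Its symbol is
\[
1-e^{-i(ry\cdot\eta+r^2s\omega)}-iry\cdot\eta\,\hat\Phi(2^{-k}\eta,4^{-k}\omega),
\]
which is bounded by $C(1+|\zeta|)^2\min(r^2\rho^2,1)$. Since $\int_0^\infty\min(r^4\rho^4,1)r^{-3}dr=\rho^2$, Minkowski's inequality and Plancherel's theorem prove the lemma with $S_k$ in place of $A_k$.

It remains to check that $\sum_k\|(S_k-A_k)F\|_2^2\le C\|F\|_2^2$. Let $F_j$ be the part of $F$ with spectrum in $\{2^{j-1}<\rho\le2^j\}$. It suffices to show that
\[
\|(S_k-A_k)F_j\|_2\le C2^{-|j-k|/2}\|F_j\|_2 .
\]
For $j\le k$ we have $S_kF_j=F_j$, and the Poincar\'e inequality on each cube applies. The case $j=k+1$ is trivial. For $j\ge k+2$ we have $S_kF_j=S_{j-2}F_j=0$, and $\|A_k(1-S_{j-2})\|=\|(1-S_{j-2})A_k\|\le C2^{(k-j)/2}$. The last bound holds because translation by $z$ changes a step function $A_kG$ by at most $C(2^k|z|)^{1/2}\|G\|_2$ in $L^2$.
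\end{proof}

Given a cube $Q$ of size $\ell$ with spatial centre $x_Q$, and a unit vector $e$, let $\phi_{Q,e}$ be $e\cdot(x-x_Q)$ multiplied by a standard cut-off function which equals one on $3Q$ and is supported in $4Q$. Then $\phi=\phi_{Q,e}$ satisfies
\begin{equation}\label{eq:phi}
|\phi(z)-\phi(z')|\le C|z-z'|,\qquad\ell^{-1}\|\phi\|_2+\|\phi\|_E\le C|Q|^{1/2}.
\end{equation}
We write $\hat Q=Q\times(0,\ell(Q)]$.

\begin{lemma}\label{le:Tb}
For every dyadic cube $Q$, $\ \iint_{\hat Q}|d_r(z)|^2\,dz\,dr/r\le C|Q|$.
\end{lemma}

\begin{proof}
Fix $e$, and put $\phi=\phi_{Q,e}$ and $f=\cR_{\eps\ell}\phi$. By \eqref{eq:dom} and \eqref{eq:phi}, $\|f-\phi\|_\infty\le C\eps\ell$. The divergence theorem then gives $|\fint_Q\nabla f-e|\le C\eps$. Fix $\eps$ so that this is at most $1/4$. By the gradient bound for $\cR_{\eps\ell}$ and by \eqref{eq:half}, there is $\Lambda\ge1$, independent of $Q$ and $e$, with $\|f\|_E^2\le\Lambda|Q|$. Also $\Theta_rf=r(\eps\ell)^{-2}\cR_r(\phi-f)$, so $|\Theta_rf|\le Cr/\ell$. Lemma \ref{le:principal} therefore gives
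\begin{equation}\label{eq:test}
\iint_{\hat Q}|d_r\cdot A_{k(r)}\nabla f|^2\,\frac{dz\,dr}r\le C|Q| .
\end{equation}

Select the maximal dyadic cubes $Q'\subset Q$ for which
\[
\fint_{Q'}e\cdot\nabla f<\frac12\qquad\text{or}\qquad\Big|\fint_{Q'}\nabla f\Big|>6\Lambda .
\]
Those of the second kind have total measure at most $|Q|/(36\Lambda)$. If $B$ is the union of those of the first kind, then
\[
\tfrac34|Q|\le\int_Qe\cdot\nabla f\le\tfrac12|Q|+(\Lambda|Q|)^{1/2}|Q\setminus B|^{1/2},
\]
so $|Q\setminus B|\ge|Q|/(16\Lambda)$. Consequently
\begin{equation}\label{eq:pack}
\sum|Q'|\le\Big(1-\frac1{32\Lambda}\Big)|Q| .
\end{equation}

Let $\mu_e$ be the restriction of the measure $|d_r|^2dz\,dr/r$ to the set where $\big|d_r-|d_r|e\big|\le|d_r|/(24\Lambda)$. On $\hat Q\setminus\bigcup\hat{Q'}$, the vector $v=A_{k(r)}\nabla f$ satisfies $e\cdot v\ge1/2$ and $|v|\le6\Lambda$. Hence $d_r\cdot v\ge|d_r|/4$ there, $\mu_e$-almost everywhere. By \eqref{eq:test},
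\[
\mu_e(\hat Q)\le C|Q|+\sum\mu_e(\hat{Q'}).
\]
Repeat the construction in each $Q'$, and so on. The sizes of the selected cubes at least halve at each step, so each point of $\hat Q$ is accounted for after finitely many steps. By \eqref{eq:pack}, $\mu_e(\hat Q)\le32\Lambda C|Q|$. Finally, sum over a finite $1/(24\Lambda)$-net of unit vectors $e$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:converse}]
The two lemmas and Carleson's lemma give
\[
\int_0^\infty\|\Theta_rf\|_2^2\,\frac{dr}r\le C\|f\|_E^2 .
\]
By time reversal, the same holds for $\Theta_r^*$. Let $f,g\in C_0^\infty(\R^{n+1})$. In $L^2$, the function $\cR_rHf=r^{-2}(f-\cR_rf)$ tends to $Hf$ as $r\to0$ and to $0$ as $r\to\infty$. Its derivative in $r$ is $-2r^{-1}\Theta_r^2f$. Therefore
\[
|\langle Hf,g\rangle|=2\Big|\int_0^\infty\langle\Theta_rf,\Theta_r^*g\rangle\frac{dr}r\Big|\le C\|f\|_E\|g\|_E .
\]
The terms $\partial_t$ and $\nabla\cdot(a\nabla)$ satisfy a bound of the same form, and hence so does $u\cdot\nabla$. Taking $f=\phi_{Q,e_i}$, we get
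\begin{equation}\label{eq:dual}
\Big|\int u^ig\Big|\le C|Q|^{1/2}\|g\|_E\qquad\text{for all }g\in C_0^\infty(3Q).
\end{equation}

Let $Q\in\cD_k$, and put $G_j=1_Q\,2^{-j}\varphi_{[j]}*u^i$ and $g=\sum_{j=k}^{l}2^{-j}\varphi_{[j]}*G_j$. Then $g\in C_0^\infty(3Q)$ and $\int u^ig=\sum_{j=k}^l\|G_j\|_2^2$. Since $\sum_j4^{-j}\rho^2|\widehat{\varphi_{[j]}}|^2\le C$, we also have $\|g\|_E^2\le C\sum_{j=k}^l\|G_j\|_2^2$. So \eqref{eq:dual} gives $\sum_{j=k}^l\|G_j\|_2^2\le C|Q|$ for every $l$. By \eqref{eq:compact}, $\|u\|_*\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:steady}]
The upper bound gives $N(a,u)\le C(n,M)$. By Theorem \ref{th:stable}, Aronson's estimate holds for $(I,u)$, with a constant depending only on $n,\lambda,M$. For this pair, $\cR_r$ and $\cR_r^*$ are contractions on $L^2$ which commute with translations in time, and hence with $D_t^{1/2}$. So \eqref{eq:half} holds with $L=2$, and Theorem \ref{th:converse} applies.
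\end{proof}

By Fatou's lemma, $\|\cdot\|_*$ is lower semicontinuous under convergence of tempered distributions. Thus a steady divergence-free distribution is a limit of regular steady divergence-free fields satisfying \eqref{eq:A} uniformly if and only if it belongs to $\BMO^{-1}$.

\subsection{Proof of Proposition \ref{pr:no}}

The example uses the Lie bracket, or L\'evy area, effect of fast oscillations, which is familiar from control theory and rough path theory. For $l\ge1$ put
\[
p(t)=\sum_{j=1}^l2^{-j}\cos4^jt,\qquad q(t)=\sum_{j=1}^l2^{-j}\sin4^jt .
\]
These functions are bounded by one and are $\frac12$-H\"older continuous uniformly in $l$, while $\int_0^{2\pi}p'q\,dt=-\pi l$. For $\alpha,\beta\in\{-1,0,1\}$ consider the volume-preserving maps
\[
\Psi_t(x)=x+\alpha p(t)e_1+\beta q(t)\sin x_1\,e_2 .
\]
Put $a_0=(D\Psi_t^T\,D\Psi_t)^{-1}$, so that $\frac14I\le a_0\le4I$, and
\[
u_{\alpha,\beta}=(D\Psi_t)^{-1}\partial_t\Psi_t=\alpha p'e_1+(\beta q'\sin x_1-\alpha\beta p'q\cos x_1)\,e_2 .
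\]
This field is regular and divergence-free. If $w$ solves the heat equation, then $w(\Psi_t(x),t)$ solves the equation for $(a_0,u_{\alpha,\beta})$. So the fundamental solution for this pair is the heat kernel at time $t-\tau$, evaluated at $\Psi_t(x)-\Psi_\tau(\xi)$. Since
\[
|x-\xi|\le2|\Psi_t(x)-\Psi_\tau(\xi)|+C\sqrt{t-\tau},
\]
we have $N(a_0,u_{\alpha,\beta})\le C(n)$. By Theorem \ref{th:stable}, each family $(u_{\alpha,\beta})_{l\ge1}$ is Gaussian.

The fields $u_{1,1}$ are $2\pi$-periodic in time, with mean $\frac l2\cos x_1\,e_2$. They are therefore unbounded in the space of distributions.

Next let $u=u_{1,1}+u_{-1,0}+u_{0,-1}=-p'q\cos x_1\,e_2$ and $a=I$. The solution with initial value $x_2$ at time $0$ is $x_2+m(t)\cos x_1$, where $m'+m=-p'q$ and $m(0)=0$. Evaluating it at $x=0$ gives $|m(t)|\le N(I,u)\sqrt t$. Hence
\[
\pi l=m(2\pi)+\int_0^{2\pi}m\,dt\le C\,N(I,u),
\]
so this family is not Gaussian. \qed

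\section{Weak solutions for singular coefficients}

We now assume only that $a$ is measurable, that $u\in\Bpar$, and that \eqref{eq:H} holds. Such a drift need not have a trace at any fixed time, so we formulate the equation in $W_2$. A \emph{weak solution} with initial value $f\in L^2(\R^n)$ at time $\tau$ is a function $v\in C([\tau,\infty);L^2(\R^n))$ such that $v(\tau)=f$ and, for every $\chi\in C_0^\infty((\tau,\infty))$,
\begin{equation}\label{eq:weak}
\chi v\in W_2\qquad\text{and}\qquad H(\chi v)=\chi'v\quad\text{in }W_2^* .
\end{equation}
The setting of \cite{QX} is included, on extending the coefficients by $a=I$ and $u=0$ for $t<0$. Indeed, the solutions constructed there lie in $L^2_tH^1_x\cap H^1_tH^{-1}_x$ locally in time, so they satisfy \eqref{eq:weak}.

\begin{theorem}\label{th:weak}
Under these assumptions, with $\|u\|_*\le K$, there is a unique continuous function $\G(x,t;\xi,\tau)$, $t>\tau$, with the following properties.

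1) $\G$ is a probability density in $x$ and in $\xi$, and it satisfies the Chapman--Kolmogorov equation.

2) $\G$ satisfies \eqref{eq:A} and \eqref{eq:sharp}, with the constants of Theorem \ref{th:main}.

3) For each $\tau$ and each $f\in L^2(\R^n)$, the function $v(t)=\G_{\tau,t}f$ is the unique weak solution with initial value $f$. It satisfies \eqref{eq:energy}.

Moreover, $\G$ is locally H\"older continuous, and it is the locally uniform limit of the fundamental solutions for the mollified coefficients.
\end{theorem}

\begin{proof}
Let $a_j=\varphi_{[j]}*a$ and $u_j=\varphi_{[j]}*u$, and let $H_j$ and $\G^j$ be the corresponding operator and fundamental solution. These coefficients satisfy \eqref{eq:H}. They are regular, since $\|\Delta_ku\|_\infty\le CK2^k$, and $\|u_j\|_*\le K$ by Minkowski's inequality. By Theorem \ref{th:main} and the interior H\"older estimate, applied in both pairs of variables, the kernels $\G^j$ are locally uniformly H\"older continuous on $\{t>\tau\}$. Let $\G$ be the locally uniform limit of a subsequence.

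Properties 1) and 2) and the inequality \eqref{eq:energy} pass to the limit. The operators $\G_{\tau,t}$ are contractions on $L^2$. By 1), 2) and the continuity of the kernel, $t\mapsto\G_{\tau,t}f$ is continuous in $L^2$ and tends to $f$ as $t\downarrow\tau$.

Define $\cR_1$ from $\G$ by \eqref{eq:res}. We claim that
\begin{equation}\label{eq:ident}
\cR_1g=(1+H)^{-1}g\qquad\text{for }g\in L^2(\R^{n+1}),
\end{equation}
where the inverse is that of Proposition \ref{pr:iso}. It suffices to take $g\in C_0^\infty$. The functions $f_j=(1+H_j)^{-1}g$ are bounded in $W_2$, and along our subsequence they converge pointwise and boundedly to $\cR_1g$. Hence they converge weakly in $W_2$.

Let $\phi\in C_0^\infty(\R^{n+1})$. Then $a_j\nabla\phi\to a\nabla\phi$ in $L^2$. If $\mathsf T_z$ denotes translation by $z$, then
\[
u_j\cdot\nabla\phi=\int\varphi_{[j]}(z)\,\mathsf T_z\big[u\cdot\nabla\mathsf T_{-z}\phi\big]\,dz .
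\]
By Proposition \ref{pr:cc}, $\mathsf T_z[u\cdot\nabla\mathsf T_{-z}\phi]$ is a continuous function of $z$ with values in $W_2^*$. So $u_j\cdot\nabla\phi\to u\cdot\nabla\phi$ in $W_2^*$, and therefore $H_j^*\phi\to H^*\phi$ in $W_2^*$. Passing to the limit in $\langle f_j,(1+H_j^*)\phi\rangle=\langle g,\phi\rangle$ proves \eqref{eq:ident}.

Let $v\in C([\tau,\infty);L^2)$. Replace $\chi$ by $e^{-t}\chi$ in \eqref{eq:weak} and use \eqref{eq:ident}. We find that \eqref{eq:weak} holds for all $\chi$ if and only if $e^{-t}\chi v=\cR_1(e^{-t}\chi'v)$ for all $\chi$, that is,
\begin{equation}\label{eq:duh}
\chi(t)v(t)=\int_\tau^t\chi'(s)\,\G_{s,t}v(s)\,ds\qquad\text{for all }t>\tau,\ \chi\in C_0^\infty((\tau,\infty)).
\end{equation}
By the Chapman--Kolmogorov equation, $v(t)=\G_{\tau,t}f$ satisfies \eqref{eq:duh}, so it is a weak solution.

For uniqueness, let $v$ be a weak solution with $v(\tau)=0$, and fix $t>\tau$. Choose $\chi$ increasing from $0$ to $1$ inside $(\tau,\tau+\eps)$ and equal to $1$ on $[\tau+\eps,t]$. Then \eqref{eq:duh} gives $\|v(t)\|_2\le\sup_{\tau<s<\tau+\eps}\|v(s)\|_2$, which tends to zero with $\eps$. This proves 3).

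Finally, 3) determines the continuous kernel $\G$. So all subsequential limits coincide, and the whole sequence $\G^j$ converges.
\end{proof}

\end{document}
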